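\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\calA{\mathcal A}\def\calB{\mathcal B}\def\calE{\mathcal E}
\def\calO{\mathcal O}\def\gothm{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sw}{sw}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rec}{rec}\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Recovering an Artin--Schreier--Witt tower from its zeta functions}
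\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any affine curve over a finite field of characteristic $p$, almost every geometric $\ZZ_p^r$-tower with $r\geq5$ is determined by the zeta functions of its layers, among all towers over all curves. In particular, every affine curve is determined by the zeta functions of the subcovers of one cover with group $(\ZZ/p^n)^5$. The maximal abelian pro-$p$ tower is always determined in this way. In rank one, we show in any dimension that the $T$-adic $L$-function distinguishes between the towers defined by finite combinations of Teichm\"uller representatives.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The recognition problem}
A curve over a finite field is not determined by its zeta function, nor even by its Jacobian \cite{howe}. One may therefore ask whether it is determined by the zeta functions of suitable abelian covers. This problem was studied by Cornelissen \cite{cornelissen}, by Sutherland and Voloch \cite{SV}, and in \cite{CDLMS,BV1,BV2}. The positive answers in these works use $L$-functions of individual characters, which carry more information than zeta functions. They also use either all abelian covers of the function field, or families of covers over extensions of the constant field.

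In this paper we use only zeta functions, and only one $\ZZ_p^r$-tower with $r$ independent of the curve. Much is known about the zeta functions of a given tower \cite{LW,DWX,RWXY,wan}. Our concern is the inverse problem.

We first fix the terminology. A \emph{curve} is smooth and geometrically connected over a finite field. Let $U=X\setminus S$ be an affine curve over $\FF_q$, of characteristic $p$, with $X$ projective. Let $G_U$ be the maximal abelian pro-$p$ quotient of $\pi_1(U)$. A \emph{$\Gamma$-tower} over $U$ is a continuous surjection $\rho:G_U\to\Gamma$. Its \emph{layers} are the finite \'etale covers $U_H\to U$ attached to the open subgroups $H\subseteq\Gamma$. The tower is \emph{geometric} if all its layers are geometrically connected over $\FF_q$.

Two $\Gamma$-towers $(U,\rho)$ and $(U',\rho')$ are \emph{arithmetically equivalent} if
\[
\zeta(U_H,s)=\zeta(U'_H,s)\quad\text{for every open }H\subseteq\Gamma.
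\]
They are \emph{isomorphic} if $\rho'\circ\sigma_*=a\rho$ for some isomorphism of schemes $\sigma:U\to U'$ and some $a\in\ZZ_p^\times$. In that case $\sigma$ lifts to $U_H\cong U'_H$ for every $H$. We call $(U,\rho)$ \emph{solitary} if every tower arithmetically equivalent to it, over any curve, is isomorphic to it.

\begin{question}\label{Q:main}
Does every affine curve carry a solitary $\ZZ_p^r$-tower? Is a typical tower solitary?
\end{question}

To give a meaning to ``typical'', fix an integer $d\geq1$ and put
\[
\calA_d=\big\{\beta\in\Hom(G_U,\ZZ_p)\ \big|\ \sw_v(\beta\bmod p^n)\leq dp^{n-1}\text{ for all }v\in S,\ n\geq1\big\},
\]
where $\sw_v$ is the Swan conductor at $v$. The group $\calA_d$ is compact, so it has a Haar probability measure. The geometric $\ZZ_p^r$-towers form an open subset of $\calA_d^r$, whose measure tends to $1$ as $d\to\infty$ (see Subsection~\ref{SS:facts}).

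Our main result answers both parts of Question~\ref{Q:main} for $r\geq5$.

\begin{theorem}\label{T:main}
Let $U$ be an affine curve, let $d\geq1$, and let $r\geq5$. Outside a set of Haar measure zero, every geometric $\ZZ_p^r$-tower in $\calA_d^r$ is solitary.
\end{theorem}

\begin{corollary}\label{C:finite}
Every affine curve $U$ has a geometric $(\ZZ/p^n)^5$-tower, for some $n$, such that any tower arithmetically equivalent to it has base curve isomorphic to $U$.
\end{corollary}

These are proved in Subsections~\ref{SS:proof main} and~\ref{SS:proof finite}. They rest on the following theorem, which has no exceptional set and is proved in Subsection~\ref{SS:proof maximal}.

\begin{theorem}\label{T:maximal}
For every affine curve $U$, the maximal tower $\mathrm{id}:G_U\to G_U$ is solitary.
\end{theorem}

In rank one we treat an explicit class of towers, which includes those of \cite{LW,DWX}. Let $V$ be a geometrically integral variety over $k=\FF_q$, and consider a Witt vector
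\[
f=c_0+\sum_{i=1}^r c_i[g_i],\qquad r\geq1,\quad c_i\in\ZZ_q,\quad g_i\in\calO(V).
\]
The equation $Fy-y=f$, where $F$ is the Frobenius, defines a character $\pi_1(V)\to\ZZ_p$. Its \emph{$T$-adic $L$-function} \cite{LW} is
\[
L(f,T,t)=\exp\Big(\sum_{m\geq1}\frac{t^m}m\sum_{x\in V(\FF_{q^m})}(1+T)^{\Tr f(x)}\Big),
\]
the trace being from $\ZZ_{q^m}$ to $\ZZ_p$.

We call $f$ \emph{reduced} if $c_1,\dots,c_r$ are nonzero, the $g_i$ are nonconstant, and there is no relation $g_i=\lambda g_j^{p^e}$ with $i\neq j$, $\lambda\in k^\times$ and $e\geq0$. Terms related in this way can be merged modulo $F-1$, so the condition is only a normalization.

\begin{theorem}\label{T:rank one}
Let $(V,f)$ and $(V',f')$ be as above, with $f$ and $f'$ reduced. Let $k(g)$ and $k(g')$ be the fields generated by the $g_i$ and by the $g'_i$. If $L(f,T,t)=L(f',T,t)$, then there is a field embedding $j:k(g')\to k(g)$ such that $k(g)$ is purely inseparable over the image of $j$ and
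\[
j(f')-f\in(F-1)W\big(k(g)\big).
\]
If $V$ and $V'$ are curves, then $j$ may be chosen to be an isomorphism.
\end{theorem}

\begin{remark}
We comment first on the scope of these statements.
\begin{enumerate}
\item Not every tower is solitary. By Gassmann's construction (see \cite{perlis}), two different covers of a curve can have isomorphic permutation representations. The pullbacks of a tower to two such covers have the same $L$-functions. For the same reason, Theorem~\ref{T:rank one} concerns $k(g)$ rather than $k(V)$.
\item In Theorems~\ref{T:main} and~\ref{T:maximal} the second tower is arbitrary. In Theorem~\ref{T:rank one} it must belong to the same class as the first. We do not know whether Theorem~\ref{T:main} holds for $r\leq4$.
\item The layers are indexed by the subgroups of $\Gamma$, and we use this indexing. The integer $n$ in Corollary~\ref{C:finite} comes from a compactness argument, and we give no bound for it.
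\end{enumerate}
\end{remark}

\begin{remark}
We next compare with earlier work.
\begin{enumerate}
\item Cornelissen, de Smit, Li, Marcolli and Smit \cite{CDLMS} recover a global field from an isomorphism between the groups of \emph{all} Dirichlet characters that preserves $L$-series; see also \cite{cornelissen}. Theorem~\ref{T:maximal} needs only covers of $p$-power degree, which may be ramified at a single place, and only their zeta functions. Our first step, matching closed points, has a counterpart in their proof.
\item Booher and Voloch \cite{BV1} recover a projective curve of genus at least $2$ from the $L$-functions of unramified characters over constant extensions. They rely on Zilber's solution \cite{zilber} of a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}. In \cite{BV2} they recover the equation of a plane curve from $L$-functions of Artin--Schreier covers that are specified in the plane coordinates.
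\item Sutherland and Voloch \cite{SV} conjecture that the zeta functions of the Hilbert class fields of the constant extensions suffice. Our covers are wildly ramified, and we do not prove their conjecture. The formulation of Question~\ref{Q:main} for towers is ours.
\item Recovering the addition of a field from its multiplication and valuations goes back to Uchida \cite{uchida} and Tamagawa \cite{tamagawa}. Here we do it at one place, by rescaling. The proof of Theorem~\ref{T:rank one} uses Mann's method \cite{mann} for vanishing sums of roots of unity.
\end{enumerate}
\end{remark}

\subsection{Idea of the proof of Theorems~\ref{T:main} and~\ref{T:maximal}}
\begin{enumerate}
\item The zeta functions record the Frobenius elements of each degree, up to units, but not the points to which they belong.
\item Four random characters modulo $p^n$ tell apart most of the points in a set of size $p^{5n/2}$. Their conductors are only $O(p^n)$. By the Weil bound, these points therefore determine the next layer of an equivalent tower. Hence the four characters admit only finitely many equivalent towers, up to scalars.
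\item Each of these finitely many towers gives a bijection between closed points. If such a bijection transports a fifth random character with positive probability, then it transports all characters. This reduces Theorem~\ref{T:main} to Theorem~\ref{T:maximal}.
\item For the maximal tower, class field theory gives a multiplicative isometry between two groups of principal units. Rescaling it near $1$ produces an additive map in the limit. A degree count for divisors shows that the two maps agree on an open set, up to normalization.
\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{S:towers} translates arithmetic equivalence into a statement on Frobenius elements. Section~\ref{S:maximal} treats the maximal tower and Section~\ref{S:random} treats random towers. Section~\ref{S:rank one}, on rank one, is independent of the others.

\subsection{Notation}
We write $K$ for the function field of $U$, $g_X$ for the genus of $X$, and $|U|$ for the set of closed points. Galois groups are written additively, and homomorphisms between them are continuous.

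For $x\in|U|$ we write $\Fr(x)\in G_U$ for the Frobenius element and abbreviate $\rho(\Fr(x))$ to $\rho(x)$. We extend $\Fr$ linearly to divisors. The constant extension gives a surjection $\deg:G_U\to\ZZ_p$ with kernel $G_U^0$. A character is \emph{constant} if it is trivial on $G_U^0$. Objects attached to $U'$ carry a prime.

\section{Towers and their zeta functions}\label{S:towers}

\subsection{Standard facts}\label{SS:facts}
Besides the Chebotarev density theorem, we use the following.

\emph{Class field theory} \cite{serre,rosen}. Let $\chi$ be a character of finite order of $G_U$, and let $v\in S$. Then $\sw_v(\chi)$ is the least $n\geq0$ such that $\chi$ is trivial on the image of $1+\gothm_v^{n+1}$. We put $\sw(\chi)=\sum_{v\in S}\deg(v)\sw_v(\chi)$. Modulo constant characters, the number of $\chi$ with $\sw_v(\chi)\leq n_v$ for all $v$ is
\begin{equation}\label{E:count}
\#\Pic^0(X)[p^\infty]\cdot q^{\sum n_v\deg v}.
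\end{equation}

Fix $\infty\in S$, put $\bar G=G_{X\setminus\infty}$, and let $\gothm$ be the maximal ideal of the valuation ring of $K_\infty$. The reciprocity map $\rec:K_\infty^\times\to\bar G$ has as kernel the finite group of roots of unity. We have $\bar G/\rec(1+\gothm)=\Pic(X)\otimes\ZZ_p$ and
\begin{equation}\label{E:reciprocity}
\rec(w)=-\sum_{x\neq\infty}v_x(w)\Fr(x)\qquad(w\in K^\times).
\end{equation}
Let $\Cl$ be the group of degree zero divisors on $X\setminus\infty$ modulo divisors of elements of $K\cap(1+\gothm)$. It is finite and surjects onto $\Pic^0(X)$.

\emph{Artin--Schreier--Witt theory} \cite{brylinski,KW}. We have
\[
\Hom(G_U,\ZZ/p^n)=W_n(\calO(U))/(F-1).
\]
The character of $(a_0,\dots,a_{n-1})$ satisfies $\sw_v\leq\max_i p^{n-1-i}\max(0,-v(a_i))$. Appending zeros to the Witt vector, we see that every character modulo $p^n$ lifts to an element of $\calA_D$ for some $D$.

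Consequently $G_U$ is torsion free, and so is a product of copies of $\ZZ_p$. Moreover, the image of $\calA_d$ in $\Hom(G_U^0,\FF_p)$ has dimension tending to infinity with $d$. This proves the assertion made before Theorem~\ref{T:main}.

\emph{Weil's theorem} \cite{rosen}. The rational function $L(U,\chi,t)$ has degree
\[
2g_X-2+\deg S+\sw(\chi).
\]
If $\chi$ is not constant, it is a polynomial whose reciprocal roots have absolute value at most $\sqrt q$. Also,
\[
Z(U,t)=\frac{P_X(t)\prod_{v\in S}(1-t^{\deg v})}{(1-t)(1-qt)},
\]
where the reciprocal roots of $P_X$ have absolute value $\sqrt q$. Thus $\zeta(U,s)$ determines $q$, $g_X$, $\#\Pic^0(X)$ and the degrees of the points of $S$. In particular, only finitely many curves $U'$, up to isomorphism, have the same zeta function as $U$.

\begin{lemma}\label{L:matching}
Two $\Gamma$-towers $(U,\rho)$ and $(U',\rho')$ over $\FF_q$ are arithmetically equivalent if and only if there are a degree-preserving bijection $\iota:|U|\to|U'|$ and units $a_x\in\ZZ_p^\times$ with
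\[
\rho'(\iota x)=a_x\rho(x)\qquad(x\in|U|).
\]
In that case $\sw(\chi\circ\rho)=\sw(\chi\circ\rho')$ for every character $\chi$ of $\Gamma$ of finite order. Moreover, $\chi\circ\rho$ is constant if and only if $\chi\circ\rho'$ is.
\end{lemma}

\begin{proof}
Viewing $U_H$ as an $\FF_q$-scheme, we have
\[
\#U_H(\FF_{q^m})=[\Gamma:H]\sum_{\substack{\deg x\mid m\\ (m/\deg x)\rho(x)\in H}}\deg x.
\]
This gives the ``if'' part.

Conversely, suppose the towers are equivalent. By induction on $m$, the number of points of degree $m$ with Frobenius in $H$ is the same for both towers. This holds for open $H$, and hence for closed $H$, since only finitely many points are involved. Apply M\"obius inversion in the finite poset formed by the subgroups $\ZZ_p\rho(x)$ and $\ZZ_p\rho'(x')$, for $x$ and $x'$ of degree $m$. Each subgroup then occurs equally often for the two towers, which gives $\iota$ and the $a_x$.

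Next, $Z(U_H,t)$ is the product of the $L(U,\chi\circ\rho,t)$ over the characters of $\Gamma/H$. Characters with the same kernel have the same Swan conductor. Comparing degrees, by induction on the order of $\chi$, gives the equality of conductors.

Finally, by Chebotarev's theorem, a character of order $p^n$ is constant exactly when the points at which it is trivial are those of degree divisible by $p^n$. The bijection $\iota$ preserves this condition.
\end{proof}

\section{The maximal tower}\label{S:maximal}

In this section $G=G_U$, and $\rho':G_{U'}\to G$ is arithmetically equivalent to the identity tower. Let $\iota$ and $a_x$ be as in Lemma~\ref{L:matching}.

By that lemma, $\deg\circ\rho'=a\deg$ for some $a\in\ZZ_p^\times$. We replace $\rho'$ by $a^{-1}\rho'$. Then $a_x\deg x=\deg x$ in $\ZZ_p$, so all $a_x$ equal $1$.

\begin{lemma}\label{L:boundary}
The map $\rho'$ is an isomorphism. For each $\infty\in S$ there is $\infty'\in S'$ of the same degree such that $\rho'$ induces an isomorphism $G_{X'\setminus\infty'}\cong G_{X\setminus\infty}$. This isomorphism carries $\rec'(1+\gothm'^n)$ onto $\rec(1+\gothm^n)$ for all $n\geq1$.
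\end{lemma}

\begin{proof}
The dual of $\rho'$ is injective, preserves $\sw$, and identifies the groups of constant characters. By \eqref{E:count}, the number of characters with $\sw\leq N$ modulo constant ones is finite and is the same for $U$ and $U'$. So the dual is bijective.

Define the support of $\chi$ as the set of $v$ with $\sw_v(\chi)>0$. Two characters have disjoint supports if and only if $\sw(\chi_1\chi_2)=\sw(\chi_1)+\sw(\chi_2)$. By \eqref{E:count}, every singleton is a support. Hence the support of $\chi_1$ lies in that of $\chi_2$ if and only if every character disjoint from $\chi_2$ is disjoint from $\chi_1$.

So inclusions of supports are preserved, and the characters with support in $\{\infty\}$ correspond to those with support in some $\{\infty'\}$. These are the characters of $G_{X\setminus\infty}$ and of $G_{X'\setminus\infty'}$.

By \eqref{E:count}, the least positive value of $\sw$ on these characters is $\deg\infty$, and likewise it is $\deg\infty'$. Finally, $\rec(1+\gothm^n)$ is the common kernel of those with $\sw<n\deg\infty$, and likewise for $U'$.
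\end{proof}

\subsection{A multiplicative isometry}
Fix $\infty$ and $\infty'$ as in the lemma. We identify the two quotient groups and call them $\bar G$, so that $\Fr(\iota x)=\Fr(x)$ for $x\in|U|$. The lemma gives a group isomorphism
\[
\varphi:1+\gothm\longrightarrow1+\gothm',\qquad \rec'\circ\varphi=\rec,
\]
which is an isometry for the normalized absolute values. Put $\lambda(z)=\varphi(1+z)-1$. Then $\lambda:\gothm\to\gothm'$ is an isometry fixing $0$, and
\begin{equation}\label{E:group law}
\lambda(z_1+z_2+z_1z_2)=\lambda(z_1)+\lambda(z_2)+\lambda(z_1)\lambda(z_2).
\end{equation}
In particular,
\begin{equation}\label{E:almost additive}
|\lambda(z_1+z_2)-\lambda(z_1)-\lambda(z_2)|\leq|z_1z_2|.
\end{equation}

Let $P$ be the group of $u\in K\cap(1+\gothm)$ whose divisor is supported on $U$. Let $P_0$ be the kernel of the map $P\to\Cl'$ sending $u$ to $\iota(\dv u)$. It has finite index in $P$.

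If $u\in P_0$, then $\iota(\dv u)=\dv u'$ for some $u'\in K'\cap(1+\gothm')$. By \eqref{E:reciprocity}, $\rec'(u')=\rec(u)$, so $u'=\varphi(u)$. Thus
\begin{equation}\label{E:global}
\varphi(u)\in K'\quad\text{and}\quad\dv\varphi(u)=\iota(\dv u)\qquad(u\in P_0).
\end{equation}

\begin{lemma}\label{L:approximation}
There are finite sets $C\subset K^\times$ and $\calE\subset\bar G$ with the following property. For every sufficiently small $z\in K_\infty^\times$ there are $c\in C$ and $e\in\calE$ such that
\[
\rec'(\lambda(cz))-\rec(z)=e+o(1),
\]
where $o(1)$ tends to $0$ in $\bar G$ as $z\to0$.
\end{lemma}

\begin{proof}
Let $J\subseteq\calO(X\setminus\infty)$ be the ideal of functions vanishing on $S\setminus\{\infty\}$. By Riemann--Roch, $J$ is cocompact in $K_\infty$. Choose a finite set $B\subset J$ with more than $[P:P_0]$ elements. Let $C$ be the set of nonzero differences of elements of $B$.

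Given a small $z$, choose $w_0\in1+J$ with $|w_0-1/z|=O(1)$. The elements $(w_0+b)/w_0$, for $b\in B$, lie in $P$, and two of them lie in the same coset of $P_0$. We obtain $w\in1+J$ and $c\in C$ with
\[
|w-1/z|=O(1)\quad\text{and}\quad1+c/w\in P_0.
\]

Let $D$ be the divisor of zeros of $w$, which is supported on $U$. By \eqref{E:global}, the element $\theta=\lambda(c/w)$ lies in $K'^\times$, and its poles are bounded by $\iota D$. Its valuation at $\infty'$ is $v_\infty(c/w)$. Hence
\[
\dv\theta=E-\iota D+v_\infty(c/w)\,\infty'
\]
with $E$ effective and supported on $X'\setminus\infty'$.

Since $\deg D=-v_\infty(w)\deg\infty$, we get $\deg E=-v_\infty(c)\deg\infty$. So $E$ belongs to a finite set independent of $z$. By \eqref{E:reciprocity},
\[
\rec'(\theta)=\Fr(D)-\Fr(E)=\rec(1/w)-\Fr(E).
\]
Finally $zw=1+O(|z|)$, and so $\lambda(cz)/\theta=1+O(|z|)$, because $\lambda$ is an isometry. The lemma follows, with $\calE$ the set of the elements $-\Fr(E)$.
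\end{proof}

\begin{proposition}\label{P:additive}
The map $\varphi$ extends to a field isomorphism $\sigma:K_\infty\to K'_{\infty'}$.
\end{proposition}

\begin{proof}
Let $\varpi$ be a uniformizer of $K_\infty$. The maps
\[
\Lambda_j(y)=\lambda(\varpi^jy)/\lambda(\varpi^j)\qquad(y\in\gothm^{1-j})
\]
are isometries fixing $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to an isometry $\Lambda:K_\infty\to K'_{\infty'}$. By \eqref{E:almost additive}, $\Lambda$ is additive. Since $\bar G$ is compact, we may also assume that $\rec'(\lambda(\varpi^j))-\rec(\varpi^j)$ converges to some $\gamma\in\bar G$ along this subsequence.

Fix $y\in1+\gothm$ and apply Lemma~\ref{L:approximation} to $z=\varpi^jy$. One pair $(c,e)$ occurs for infinitely many $j$ in our subsequence. In the limit,
\[
\rec'\big(\Lambda(cy)/\varphi(y)\big)=e-\gamma.
\]
As $\rec'$ has finite kernel, $1+\gothm$ is covered by finitely many closed sets of the form $\{y\mid\Lambda(cy)=\kappa\varphi(y)\}$. One of them has an interior point, so it contains a coset $y_0(1+\gothm^n)$. Therefore
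\[
\varphi(y)=\Lambda(cy_0y)/\Lambda(cy_0)\qquad(y\in1+\gothm^n).
\]

The right side is additive in $y$, so $\lambda$ is additive on $\gothm^n$. By \eqref{E:group law}, it is then also multiplicative on $\gothm^n$. Hence $\sigma(z_1/z_2)=\lambda(z_1)/\lambda(z_2)$, for $z_1,z_2\in\gothm^n$ with $z_2\neq0$, defines a field homomorphism that agrees with $\varphi$ on $1+\gothm^n$.

For $u\in1+\gothm$ we have $\sigma(u)^{p^n}=\varphi(u)^{p^n}$, and so $\sigma(u)=\varphi(u)$. The image of $\sigma$ contains $1+\gothm'$, so $\sigma$ is surjective.
\end{proof}

\subsection{Proof of Theorem~\ref{T:maximal}}\label{SS:proof maximal}
We first show that $\sigma(K)=K'$. By \eqref{E:global}, the field $K_0=K\cap\sigma^{-1}(K')$ contains the infinite group $P_0$.

Let $z\in K^\times$ vanish at every point of $S$. The elements $1+uz$, for $u\in P_0$, lie in $P$. So there are $u_1\neq u_2$ in $P_0$ with
\[
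\kappa=\frac{1+u_1z}{1+u_2z}\in P_0.
\]
Then $(u_1-\kappa u_2)z=\kappa-1\neq0$, and so $z\in K_0$. Such elements $z$ generate $K$, whence $\sigma(K)\subseteq K'$. After Lemma~\ref{L:boundary} the two curves play symmetric roles, and the same argument applied to $\varphi^{-1}$ and $\sigma^{-1}$ gives the reverse inclusion.

We now regard $\sigma$ as an isomorphism $X\to X'$. By \eqref{E:global}, the maps $\iota$ and $\sigma$ agree on the divisors of elements of $P_0$. These form a subgroup of finite index in the group of degree zero divisors on $U$. So $\iota$ and $\sigma$ agree on all degree zero divisors on $U$.

Applying this to $\deg(y)x-\deg(x)y$, with $y\neq x$, gives $\iota x=\sigma x$ for all $x\in|U|$. Thus $\sigma(U)=U'$. Moreover $\rho'\circ\sigma_*$ fixes every Frobenius element, so it is the identity.\hfill$\Box$

\section{Random towers}\label{S:random}

We give $\Hom(G_U,\ZZ_p)$ the topology of uniform convergence. Implied constants in this section depend only on $U$ and $d$.

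\begin{lemma}\label{L:enough}
\begin{enumerate}
\item The characters $\beta$ with $p^k\beta\in\calA_d$ for some $k$ are dense in $\Hom(G_U,\ZZ_p)$.
\item If $x\neq y$ are points of $U$ of degree $m$, then the image of $\calA_d$ under $\beta\mapsto(\beta(x),\beta(y))$ has index $O(m^2)$ in $\ZZ_p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every character modulo $p^n$ lifts to some $\calA_D$, and $p^k\calA_D\subseteq\calA_d$ when $p^k\geq D$.

(2) Fix $\infty\in S$ and put $h=\#\Cl$. Then $h(x-y)=\dv u$ with $u\in K\cap(1+\gothm)$. The function $u$ has degree $hm$, so $v_\infty(u-1)\leq hm$.

The group $1+\gothm$ is the direct product of the groups $(1+b\varpi^i)^{\ZZ_p}$, where $p\nmid i$ and $b$ runs over an $\FF_p$-basis of the residue field. An element lies in $1+\gothm^N$ if and only if each of its coordinates $e_{i,b}$ satisfies $i\,p^{v_p(e_{i,b})}\geq N$. So some coordinate of $u$ satisfies $i\,p^{v_p(e_{i,b}(u))}\leq hm$.

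Let $p^j$ be the least power of $p$ with $p^j\geq i$, and put $\beta_0=p^je_{i,b}:1+\gothm\to\ZZ_p$. For every $n\geq1$, the character $\beta_0\bmod p^n$ is trivial on $1+\gothm^{p^{n-1}+1}$. Also $p^{v_p(\beta_0(u))}\leq phm$.

Write $\bar G=\bar G^0\times\ZZ_p$, where $\bar G^0$ is the kernel of the degree. Since $h\bar G^0\subseteq\rec(1+\gothm)$, we may define $\beta(g)=\beta_0(\rec^{-1}(hg))$ on $\bar G^0$ and extend it by zero on $\ZZ_p$. Then $\beta\in\calA_d$, and $\beta(x)-\beta(y)=-\beta_0(u)$ by \eqref{E:reciprocity}.

The character $\deg$ also lies in $\calA_d$. The images of $\beta$ and $\deg$ in $\ZZ_p^2$ have determinant $\pm m\beta_0(u)$. They therefore span a lattice of index at most $phm^2$.
\end{proof}

\subsection{Separating towers}
Let $m_n$ be the least integer prime to $p$ with $q^{m_n}\geq p^{5n/2}$. Thus $m_n=O(n)$ and $q^{m_n}=O(p^{5n/2})$.

Let $\alpha\in\calA_d^4$. A point $x$ of degree $m_n$ is \emph{$n$-ambiguous} if there is a point $y\neq x$ of the same degree with
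\[
\alpha(y)\equiv b\,\alpha(x)\pmod{p^n}\quad\text{for some }b\in\ZZ_p.
\]
We call $\alpha$ \emph{separating} if the following hold.
\begin{itemize}
\item[(a)] $\alpha(x)\neq0$ for all $x$, and $\alpha(y)\notin\ZZ_p\alpha(x)$ whenever $x\neq y$ have the same degree.
\item[(b)] Among the points of degree $m_n$, the proportion $\epsilon_n$ of $n$-ambiguous ones tends to $0$.
\end{itemize}

\begin{lemma}\label{L:separating}
Almost every $\alpha\in\calA_d^4$ is separating.
\end{lemma}

\begin{proof}
Let $x\neq y$ have degree $m$. By Lemma~\ref{L:enough}(2), for fixed $b$, the congruence $\beta(y)\equiv b\beta(x)\pmod{p^n}$ has probability $O(m^2p^{-n})$ in $\calA_d$. There are $p^n$ classes $b$ and four independent coordinates. So the probability that $\alpha(y)\equiv b\alpha(x)\pmod{p^n}$ for some $b$ is $O(m^8p^{-3n})$.

Letting $n\to\infty$ shows that the second part of (a) holds almost surely. The first part holds almost surely because $\deg\in\calA_d$.

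Now take $m=m_n$ and sum over the $O(p^{5n/2})$ choices of $y$. The expectation of $\epsilon_n$ is $O(n^8p^{-n/2})$. This is summable, so $\epsilon_n\to0$ almost surely.
\end{proof}

\begin{proposition}\label{P:finite}
Let $\alpha\in\calA_d^4$ be a separating geometric tower, and let $U'$ be a curve. Up to multiplication by $\ZZ_p^\times$, only finitely many towers over $U'$ are arithmetically equivalent to $(U,\alpha)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:matching}, every such tower is geometric, and its coordinates modulo $p^n$ have Swan conductor $O(p^n)$. In particular these towers have finitely many reductions modulo each $p^n$.

\textbf{Claim:} There is $n_0$ such that, if two of these towers satisfy $\alpha'\equiv\alpha''\pmod{p^n}$ with $n\geq n_0$, then $\alpha''\equiv(1+bp^n)\alpha'\pmod{p^{n+1}}$ for some $b\in\ZZ_p$.

Granting this, we may replace $\alpha'$ by $(1+bp^n)\alpha'$ and repeat. So two such towers that agree modulo $p^{n_0}$ are proportional, and the proposition follows.

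To prove the claim, put $\bar\alpha'=\alpha'\bmod p$ and $\psi=p^{-n}(\alpha''-\alpha')\bmod p$. Consider
\[
\Psi=(\bar\alpha',\psi):G_{U'}\to\FF_p^4\times\FF_p^4,\qquad
R=\{(u,w)\mid u=0\text{ or }w\in\FF_pu\}.
\]

\textbf{Step I:} Most Frobenius elements of degree $m_n$ map into $R$.

Let $x'\in|U'|$ have degree $m_n$. Let $x$ and $y$ be the points of $U$ matched with $x'$ by Lemma~\ref{L:matching}, applied to $\alpha'$ and to $\alpha''$ respectively. Then $\alpha(y)$ is congruent modulo $p^n$ to a unit multiple of $\alpha(x)$.

If $x$ is not $n$-ambiguous, then $y=x$, and so $\alpha''(x')=a\alpha'(x')$ for a unit $a$. If moreover $\bar\alpha'(x')\neq0$, then $a\equiv1\pmod{p^n}$, and hence $\psi(x')\in\FF_p\bar\alpha'(x')$. Thus $\Psi(x')\in R$, except for a proportion at most $\epsilon_n$ of the points $x'$.

\textbf{Step II:} The coset $Y=\Psi(\deg^{-1}(m_n))$ of $\Psi(G_{U'}^0)$ is contained in $R$.

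Every character factoring through $\Psi$ has Swan conductor $O(p^n)$. By Weil's theorem, the average of a nonconstant one over the points of degree $m_n$ is
\[
O(p^nq^{-m_n/2})=O(p^{-n/4}).
\]
By orthogonality, each element of $Y$ is the image of a proportion $1/\#Y+O(p^{-n/4})$ of these points. Since $\#Y\leq p^8$ and $\epsilon_n\to0$, Step I gives $Y\subseteq R$ for $n\geq n_0$. Here $n_0$ does not depend on $\alpha'$ or $\alpha''$.

\textbf{Step III:} We determine $Y$.

As $\alpha'$ is geometric, $Y$ surjects onto the first factor. If $(0,w)\in\Psi(G^0_{U'})$, then Step II gives $w\in\FF_pu$ for every $u\neq0$, so $w=0$. Hence $Y$ is the graph of an affine map $\ell:\FF_p^4\to\FF_p^4$ with $\ell(u)\in\FF_pu$ for $u\neq0$.

For independent $u_1$ and $u_2$, the vector
\[
\ell(0)=\ell(u_1)+\ell(u_2)-\ell(u_1+u_2)
\]
lies in their span. So $\ell(0)=0$, and $\ell$ is a linear map preserving every line. It is therefore a scalar $b$.

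The homomorphism $\psi-b\bar\alpha'$ now vanishes on $\deg^{-1}(m_n)$. This set generates $G_{U'}$ topologically, because $p\nmid m_n$. So $\psi=b\bar\alpha'$, which is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof main}
We first check that the non-solitary geometric towers in $\calA_d^r$ form a Borel set. Fix one of the finitely many curves $U'$ with $\zeta(U',s)=\zeta(U,s)$. By the bound on conductors, the arithmetically equivalent pairs $(\rho,\rho')$ with $\rho\in\calA_d^r$ geometric form a compact metric space. The isomorphic pairs form a closed subset, since there are finitely many isomorphisms $U\to U'$. The complement of this subset is a countable union of compact sets, and so is its projection to $\calA_d^r$.

Write $\rho=(\alpha,\beta_5,\dots,\beta_r)$ with $\alpha\in\calA_d^4$. By Fubini's theorem and Lemma~\ref{L:separating}, we may fix a separating geometric tower $\alpha$. It suffices to show that $\rho$ is solitary whenever it is geometric and $\beta_5$ avoids a certain null set.

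By Proposition~\ref{P:finite}, there is a finite list of towers $(U',\alpha')$ that represents, up to isomorphism, all towers equivalent to $(U,\alpha)$. For each of them, condition (a) shows that the bijection $\iota$ and the units $a_x$ of Lemma~\ref{L:matching} are unique. Define
\[
\calB=\big\{\beta\in\Hom(G_U,\ZZ_p)\ \big|\ \text{some }\beta'\in\Hom(G_{U'},\ZZ_p)\text{ has }\beta'(\iota x)=a_x\beta(x)\text{ for all }x\big\}.
\]

Frobenius elements are dense. So $\beta'$ is unique, and it is divisible by $p^k$ exactly when $\beta$ is. It follows that $\calB$ is a closed $\ZZ_p$-submodule, and that $p^k\beta\in\calB$ implies $\beta\in\calB$.

If $\calB\cap\calA_d$ has positive measure, then it has finite index in $\calA_d$, and so it is all of $\calA_d$. Lemma~\ref{L:enough}(1) then gives $\calB=\Hom(G_U,\ZZ_p)$. We let our null set be the union of the sets $\calB\cap\calA_d$ over those members of the list for which $\calB\neq\Hom(G_U,\ZZ_p)$.

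Suppose $\beta_5$ avoids this set, and let $(U',\rho')$ be equivalent to $(U,\rho)$. After an isomorphism, the first four coordinates of $\rho'$ form a member $\alpha'$ of the list. By uniqueness, the bijection and the units for $(\rho,\rho')$ are those for $(\alpha,\alpha')$. So $\beta_5\in\calB$, and hence $\calB=\Hom(G_U,\ZZ_p)$.

Write $G_U$ as a product of copies of $\ZZ_p$, and apply $\beta\mapsto\beta'$ to each coordinate. This gives a homomorphism
\[
\tau:G_{U'}\to G_U,\qquad\tau(\iota x)=a_x\Fr(x).
\]
It is surjective, and $\rho'=\rho\circ\tau$, both by the density of Frobenius elements. By Lemma~\ref{L:matching}, $\tau$ is arithmetically equivalent to the maximal tower over $U$.

Theorem~\ref{T:maximal} now gives $\sigma:U\cong U'$ and $a\in\ZZ_p^\times$ with $\tau\circ\sigma_*=a\cdot\mathrm{id}$. Therefore $\rho'\circ\sigma_*=a\rho$.\hfill$\Box$

\subsection{Proof of Corollary~\ref{C:finite}}\label{SS:proof finite}
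For large $d$, Theorem~\ref{T:main} provides a solitary geometric $\ZZ_p^5$-tower $\rho$ over $U$. Let $U'\not\cong U$ be one of the finitely many curves with the same zeta function as $U$.

The towers over $U'$ equivalent to $\rho\bmod p^n$ form a finite set, since their conductors are bounded. As $n$ varies, these sets form an inverse system. Its limit is empty, because $\rho$ is solitary. Hence the sets are empty for all large $n$. Choose an $n$ that works for every such $U'$.\hfill$\Box$

\section{Towers of rank one}\label{S:rank one}

Write $q=p^a$, and let $r$ and $r'$ be the numbers of nonconstant terms of $f$ and $f'$. Let $E\subset\QQ_q$ be the field generated over $\QQ$ by $\mu_{q-1}$ and by all $F^j(c_i)$ and $F^j(c'_i)$. It is finitely generated. In this section $m$ is a large prime, $M=q^m-1$, and $N=(r+r')am+1$. Implied constants do not depend on $m$.

\begin{lemma}\label{L:mann}
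There is a subgroup $\Delta\subseteq\mu_M$ of order $m^{O(1)}$ with the following property. If an $E$-linear combination of at most $N$ elements of $\mu_M$ vanishes, then its part supported on each coset of $\Delta$ vanishes.
\end{lemma}

\begin{proof}
Write $M=(q-1)M'$. For large $m$, every prime $\ell\mid M'$ satisfies $\ell\equiv1\pmod m$. It is therefore prime to $q-1$ and unramified in the number field $E\cap\overline\QQ$. So $E$ is linearly disjoint from $\QQ(\mu_{M'})$.

Let $M_1$ be the product of the primes $\ell\mid M'$ with $\ell\leq N$. There are $O(1)$ such primes, so $\Delta=\mu_{(q-1)M_1}$ has order $m^{O(1)}$.

Let $\ell^e$ exactly divide $M'$. Group the terms of a vanishing combination by their components in $\mu_{\ell^e}$. This gives a relation $\sum_{\xi\in\mu_{\ell^e}}A_\xi\,\xi=0$ with $A_\xi\in E(\mu_{M/\ell^e})$.

The $\ell^e$-th cyclotomic polynomial is irreducible over this field. So $A_\xi$ is constant on each coset of $\mu_\ell$, and each such coset contributes zero. If $\ell>N$, then fewer than $\ell$ of the $A_\xi$ are nonzero, so they all vanish. Applying this to the resulting subsums, one prime $\ell$ after another, proves the lemma.
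\end{proof}

\subsection{Proof of Theorem~\ref{T:rank one}}
The series $(1+T)^c$, for $c\in\ZZ_p$, are linearly independent. So for every $m$ there is a bijection $x\mapsto x'$ from $V(\FF_{q^m})$ to $V'(\FF_{q^m})$ with $\Tr f(x)=\Tr f'(x')$. By the Lang--Weil estimate, $V$ and $V'$ have the same dimension $n$, and both sets have $(1+o(1))q^{mn}$ elements.

We work on dense affine open subsets, which discards $o(q^{mn})$ pairs. By B\'ezout's theorem, a nonzero function on $V_{\bar k}$ given by a polynomial of degree $D$ has $O(Dq^{m(n-1)})$ zeros in $V(\FF_{q^m})$. We identify $\FF_{q^m}^\times$ with $\mu_M$ through Teichm\"uller representatives. Then
\begin{equation}\label{E:trace}
\Tr f(x)=m\Tr_{\ZZ_q/\ZZ_p}(c_0)+\sum_{i=1}^r\ \sum_{e\in\ZZ/am}F^e(c_i)\,[g_i(x)]^{p^e}.
\end{equation}

\textbf{Step I:} Call $x$ \emph{general} if the $ram$ elements $g_i(x)^{p^e}$ are nonzero and lie in distinct nontrivial cosets of $\Delta$. We show that most points are general.

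A point that is not general satisfies one of $m^{O(1)}$ equations
\[
g_i=0,\qquad g_i=\xi,\qquad\text{or}\qquad g_i=\xi g_j^{p^e},
\]
where $\xi\in\Delta$, $0\leq e\leq am/2$, and $e>0$ if $i=j$. None of these holds identically on $V_{\bar k}$. Indeed, the $g_i$ are nonconstant, and an identity of the last kind with $i\neq j$ would force $\xi\in k$, contradicting the assumption that $f$ is reduced.

Each equation has degree $O(q^{m/2})$. So only $o(q^{mn})$ points are not general. The same holds on $V'$.

\textbf{Step II:} Suppose that $x$ and $x'$ are both general, and apply Lemma~\ref{L:mann} to the relation $\Tr f(x)-\Tr f'(x')=0$, expanded as in \eqref{E:trace}.

The trivial coset shows that $c_0$ and $c'_0$ have the same trace. Every other coset contains at most one term from each side, so the remaining terms cancel in pairs. Hence $r=r'$, and
\[
c_i[g_i(x)]=F^{e_i}(c'_{\tau(i)})\,[g'_{\tau(i)}(x')]^{p^{e_i}}
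\]
for some indices $\tau(i)$ and some $e_i\in\ZZ/am$. As $x$ is general, $\tau$ is a permutation.

The quotient of the two coefficients is an element of $\mu_M\cap\QQ_q$. So there are $\lambda_i\in k^\times$ with
\begin{equation}\label{E:terms}
g_i(x)=\lambda_i\,g'_{\tau(i)}(x')^{p^{e_i}},\qquad F^{e_i}(c'_{\tau(i)})=c_i[\lambda_i].
\end{equation}
There are $O(m^r)$ possibilities for $(\tau,(\lambda_i),(e_i))$. We fix one that occurs for $\gg m^{-r}q^{mn}$ points $x$, and renumber so that $\tau$ is the identity.

\textbf{Step III:} Any $r$ residues modulo $am$ leave a gap of length at least $am/r$. So we can lift the $e_i$ to integers such that $e=\max_ie_i$ satisfies $e-e_i\leq am(1-1/r)$ for all $i$. Put
\[
h_i=(g_i/\lambda_i)^{p^{e-e_i}}.
\]
At each of our points we have $h_i(x)=g'_i(x')^{p^e}$.

Let $Q$ belong to a fixed finite set of generators of the ideal of relations among the $g'_i$ over $k$. Let $Q^{(e)}$ be obtained by applying $F^e$ to its coefficients. Then $Q^{(e)}(h_1,\dots,h_r)$ vanishes at $\gg m^{-r}q^{mn}$ points. If it were a nonzero function, it would have only $O(q^{mn-m/r})$ zeros. So it is zero when $m$ is large.

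We obtain a surjective ring homomorphism
\[
j:k[g'_1,\dots,g'_r]\to k[h_1,\dots,h_r],
\]
equal to $F^e$ on $k$ and sending $g'_i$ to $h_i$. The field $k(g)$ is purely inseparable over $k(h_1,\dots,h_r)$. So the transcendence degree of $k(g)$ is at most that of $k(g')$. By symmetry the two are equal, and hence $j$ is injective and extends to the fraction fields.

By \eqref{E:terms},
\[
j\big(c'_i[g'_i]\big)=F^e(c'_i)[h_i]=F^{e-e_i}\big(c_i[g_i]\big).
\]
Also $F^e(c'_0)-c_0$ has trace zero, so it lies in $(F-1)\ZZ_q$. Thus $j(f')-f\in(F-1)W(k(g))$.

If $V$ and $V'$ are curves, the image of $j$ is $k(g)^{p^b}$ for some $b\geq0$. Then $F^{-b}\circ j$ is an isomorphism with the same property.\hfill$\Box$

\end{document}
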